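\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Efi}{E_{\mathrm{fi}}}
\newcommand{\Vfi}{V_{\mathrm{fi}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ampl}{Ampl}
\DeclareMathOperator{\Abs}{Abs}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Exact power counting in the spectral action matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact order of absolute divergence, logarithms included, of every ribbon graph in the spectral action matrix model. Divided differences at the vertices may vanish, and the test function may be of any precise order or a polynomial. The amplitude itself has the same order under a sign condition, which cannot be omitted. This extends the two-sided power counting theorem of Hekkelman, van Nuland and Reimann. We prove their conjectures on maximally divergent graphs for regular external indices, and disprove the first of them for singular ones. We also show that, from two loops on, the leading divergence and the enhancement caused by singular modes both cancel in the connected correlation functions.
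\end{abstract}

\section{Introduction}
The spectral action \cite{CC} can be quantized perturbatively by integrating over hermitian $N\times N$ fluctuations $X$ of an operator $D=\diag(\lambda_k)$ \cite{NS}. With $g:=f'$, and with the linear term removed, the formal weight is
\begin{equation}\label{eq:weight}
\exp\big(-\hbar^{-1}\Tr(f(D+X)-f(D)-g(D)X)\big).
\end{equation}
It expands in ribbon graphs, which for polynomial $f$ are the generalized Kontsevich graphs of \cite{BCEG}. We study their growth as $N\to\infty$ when $|\lambda_k|\asymp k^{1/d}$.

\paragraph{Feynman rules}
Faces carry indices. A vertex with indices $k_1,\dots,k_m$ at its corners contributes the divided difference $g[\lambda_{k_1},\dots,\lambda_{k_m}]$. An internal edge between $j$ and $k$ contributes $1/g[\lambda_j,\lambda_k]$. The amplitude $\Ampl_N(G)$ is the sum of the product of these factors over the indices of the unbroken faces, that is, the faces without external edges. We write $\Abs_N(G)$ for the sum of the absolute values of the same terms.

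Hekkelman, van Nuland and Reimann \cite{HNR} treat even $f$ with $g$ of precise order $-p-1$, where $p\ge0$. If no divided difference of $g$ vanishes on the spectrum, their main result \cite[Theorem 25]{HNR} is
\begin{equation}\label{eq:HNR}
|\Ampl_N(G)|\asymp N^{\omega(G)},\qquad \omega(G)=U+\tfrac pd(\Efi-\Vfi).
\end{equation}
Here $U$ counts unbroken faces, and $\Efi,\Vfi$ count the edges and vertices that meet only such faces. The hypothesis fails whenever $D$ has a kernel, since $g(0)=0$. Without it, \cite[Theorem 33]{HNR} gives only an upper bound $N^{\tilde\omega(G)}$, recalled in Section \ref{sec:singular}. The same paper asks for a formula for polynomial $f$, and makes two conjectures about the graphs of maximal order \cite[Remarks 43 and 38]{HNR}.

\paragraph{Main results}
We drop the nonvanishing hypothesis, keeping only the existence of the propagators. We allow precise orders of either sign, as well as polynomials. Theorem \ref{thm:main} states that
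\begin{equation}\label{eq:intro}
\Abs_N(G)\asymp N^{\omega_*}(\log N)^{\kappa_*},
\end{equation}
where $\omega_*$ and $\kappa_*$ are computed from subsets of faces (Definition \ref{def:degree}). The same estimate holds for $|\Ampl_N(G)|$ if the dominant parts of the sum have a common sign.

Our second result concerns the sum of all graphs. For $p\ge0$, $L\ge2$ and $d\geq1$, Theorem \ref{thm:corr} bounds every connected $L$-loop correlation function by
\begin{equation}\label{eq:intro2}
O\big(N^{L+\frac pd(L-1)-\frac1d}\big),
\end{equation}
whether or not there are \emph{singular} eigenvalues, that is, zeros of $g$ in the spectrum. For each $L$, the exponent is optimal for all but finitely many $p$. The case $d<1$ is covered as well.

\paragraph{Consequences of \eqref{eq:intro}}
We obtain a formula for polynomials (Corollary \ref{cor:poly}). In the absence of singular eigenvalues, we obtain a necessary and sufficient condition for \eqref{eq:HNR} (Corollary \ref{cor:decay}). The exponent $\tilde\omega(G)$ is attained for every graph (Proposition \ref{prop:sharp}). Both conjectures of \cite{HNR} hold for regular external indices, and the first fails for singular ones (Theorem \ref{thm:max} and Corollary \ref{cor:ward}).

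One would like \eqref{eq:intro} to hold for $|\Ampl_N(G)|$ unconditionally. This is false, by Example \ref{ex:cancel}. We do not determine the order of an individual signed amplitude when its dominant parts cancel.

\paragraph{Consequences of \eqref{eq:intro2}}
The most divergent graphs in \eqref{eq:HNR} have order $L+\frac pd(L-1)$, and singular modes can raise the order further. Neither divergence survives the sum over graphs. In particular, the UV/IR-type enhancement discussed in \cite[Remark 39]{HNR} is confined to one loop in the connected correlation functions.

\paragraph{Techniques}
We decompose the sum according to the scales of the faces. This is the classical approach to power counting of Weinberg \cite{Wei} and Hepp \cite{Hepp}; for logarithms see \cite{Fink}. The input needed here is a two-sided estimate for divided differences with arguments at several scales. The splitting into fixed and large indices and the positivity argument in Lemma \ref{lem:sign} are adapted from \cite{HNR}, where the latter generalizes a theorem of Hunter \cite{Hun}. For \eqref{eq:intro2} we use the known reduction of the generalized Kontsevich integral to eigenvalues \cite{KMMMZ}, \cite[Section 3.2]{Ale}. For polynomial $f$, the resulting cancellation of poles is also visible in the topological recursion of \cite{BCEG}.

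\section{Definitions}
\subsection{Notation}
Put $\br x=(1+x^2)^{1/2}$, $[N]=\{1,\dots,N\}$ and $x_+=\max(x,0)$. The constants in $\lesssim$ and $\asymp$ may depend on $f$, the spectrum, the graph and the external indices. They do not depend on $N$, which is taken large, or on running indices.

\subsection{Divided differences}
Divided differences are symmetric. They satisfy $h[y_1,\dots,y_l]=h^{(l-1)}(\xi)/(l-1)!$ for some $\xi$ in the convex hull of the $y_i$, and
\begin{equation}\label{eq:rec}
(y_i-y_j)\,h[y]=h[y\setminus y_j]-h[y\setminus y_i].
\end{equation}
For a list $a=(a_1,\dots,a_m)$, let $P_a$ be the Hermite interpolation polynomial of $g$ at $a$. It has degree less than $m$, and its coefficient of $x^{m-1}$ is $g[a]$. We put $P_\emptyset=0$ and $\deg0=-\infty$.

A smooth function $h$ has \textbf{order at most} $s$ if $h^{(j)}(x)=O(|x|^{s-j})$ as $|x|\to\infty$, for each $j\geq0$. It has \textbf{precise order} $s$ if $|h^{(j)}(x)|\asymp|x|^{s-j}$ for large $|x|$, for each $j\geq0$. A precise order is never a nonnegative integer, as one sees by integrating $h^{(s+1)}$.

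Throughout, $f$ is smooth and real, $d>0$, and we assume the following.
\begin{enumerate}
\item[(A1)] The $\lambda_k$ are real and $\br{\lambda_k}\asymp k^{1/d}$.
\item[(A2)] $g[\lambda_j,\lambda_k]\ne0$ for all $j,k$, so that the propagators exist.
\item[(A3)] Either $g$ has precise order $q-1$ for some $q\in\R$, or $f$ is a polynomial of degree $q\ge3$. We put $p=-q$.
\item[(A4)] Either $g$ has opposite signs near $+\infty$ and $-\infty$, as it does for even $f$, or the spectrum is bounded below.
\end{enumerate}

\subsection{Ribbon graphs and their amplitudes}
Let $G$ be a ribbon graph with $V$ vertices of valence at least $3$, with $E$ internal edges, and with $n$ external edges. Its set of unbroken faces is $\U$, and $U=|\U|$. If $G$ is connected, its loop order is $L=E-V+1$. If moreover $n\ge1$, Euler's formula gives $U\le L$, with equality exactly for planar graphs with one broken face.

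A \textbf{cell} is a vertex or an internal edge. The two sides of an edge are called its corners. Corners are always counted with multiplicity. Each corner lies in an unbroken face or carries one of the fixed external indices. Every unbroken face has as many vertex corners as edge corners.

For $k\in\N_{\ge1}^\U$, let $x_c$ be the list of eigenvalues at the corners of the cell $c$. Set
\[
\A(k)=\frac{\prod_v g[x_v]}{\prod_e g[x_e]},\qquad
\Ampl_N(G)=\sum_{k\in[N]^\U}\A(k),\qquad \Abs_N(G)=\sum_{k\in[N]^\U}|\A(k)|.
\]
We assume that vertices with only external corners have nonzero factors, and that all valences are at most $q$ if $f$ is a polynomial. Otherwise $\A$ vanishes identically.

\subsection{Configurations and their degrees}
A \textbf{configuration} $\cf=(S,\gamma)$ consists of a set $S\subseteq\U$ of running faces and indices $\gamma:\U\setminus S\to\N_{\geq1}$ for the other faces. For $K\geq1$ put
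\[
B(\cf,K)=\{k:\ k_u=\gamma(u)\text{ for }u\notin S,\ \ k_u\ge K\text{ for }u\in S\}.
\]
Let $a_c$ list the eigenvalues at those corners of $c$ that are not in $S$. We call $\cf$ \textbf{admissible} if $g[a_v]\neq0$ for every vertex without corners in $S$. We call it \textbf{definite} if $\A$ has a constant nonzero sign on some $B(\cf,K)$, and this is then the sign of $\cf$.

\begin{defn}\label{def:degree}
Let $\cf$ be admissible and $T\subseteq S$. If the cell $c$ has $m_c$ corners outside $T$, put
\[
\tau_c(T)=\begin{cases}
0&\text{if $c$ has no corner in $T$},\\
(q-m_c)_+&\text{if $c$ has corners in both $T$ and $S\setminus T$},\\
\max(q,1+\deg P_{a_c})-m_c&\text{otherwise},
\end{cases}
\]
and
\[
\omega_\cf(T)=|T|+\frac1d\Big(\sum_v\tau_v(T)-\sum_e\tau_e(T)\Big).
\]
Let $\omega_\cf=\max_T\omega_\cf(T)$. Let $\kappa_\cf$ be the largest $\kappa$ for which there are maximizers $T_0\subsetneq\dots\subsetneq T_\kappa$. The pairs $(\omega_\cf,\kappa_\cf)$ take finitely many values, and $(\omega_*,\kappa_*)$ is the lexicographically largest. The configurations attaining it are \textbf{dominant}.
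\end{defn}

\section{Estimates on divided differences}\label{sec:est}
Fix a list $a$ of length $m\ge0$ and an integer $l\ge1$, with $m+l\le q$ in the polynomial case. Put
\[
h(x)=g[a,x]=\frac{g(x)-P_a(x)}{\prod_i(x-a_i)},\qquad \sigma=\max(q-1,\deg P_a)-m.
\]
Then $h$ is smooth, has order at most $\sigma$, and satisfies $g[a,y]=h[y]$. If $\sigma$ is an integer, then $\sigma<0$ in the nonpolynomial case and $\sigma\ge l-1$ in the polynomial case.

\subsection{Bounds in one variable}
\begin{lem}\label{lem:one}
For integers $r\ge0$ and $w\ge1$ with $r+w\le l$, and for large $|x|$, we have
\[
|\partial_x^{w-1}(x^{-r}h)|\asymp|x|^{\sigma-r-w+1}.
\]
\end{lem}
\begin{proof}
If $f$ is a polynomial or $\deg P_a>q-1$, then $h$ is a nonzero multiple of $x^\sigma$ up to a term of lower order. The claim follows because the integer $\sigma-r$ is negative or at least $w-1$.

Otherwise $\deg P_a<s:=q-1$, and $x^{-r}h$ equals $x^{-b}g$ up to lower order, where $b=m+r$. With $\theta=x\partial_x$ we have
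\[
x^{b+w-1}\partial_x^{w-1}(x^{-b}g)=\prod_{j=b}^{b+w-2}(\theta-j)g .
\]
Applying $\prod_{j=0}^{b-1}(\theta-j)$ to this gives $x^{b+w-1}g^{(b+w-1)}$, which has modulus $\asymp|x|^s$. We remove these $b$ factors one at a time, using the following observation. Suppose that $\psi=O(|x|^s)$ and $|(\theta-j)\psi|\asymp|x|^s$ on a half-line, with $j\ne s$. Then $(x^{-j}\psi)'$ has constant sign and modulus $\asymp|x|^{s-j-1}$. Integrating from a finite point if $s>j$, and from infinity if $s<j$, gives $|\psi|\asymp|x|^s$.
\end{proof}

\subsection{Bounds for inputs at several scales}
Put $\phi(0)=0$, $\phi(l)=\sigma-l+1$, and $\phi(j)=\max(\sigma-l+1,-j)$ for $0<j<l$. For $y\in\R^l$ define
\begin{equation}\label{eq:M}
M(y)=\exp\int_0^\infty\phi\big(\#\{i:\log\br{y_i}>t\}\big)\,dt.
\end{equation}
Call $y$ \textbf{$K$-separated} if all $\br{y_i}\ge K$, and if $\br{y_i}$ and $\br{y_j}$ differ by a factor of at least $K$ whenever $y_i\neq y_j$.

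\begin{lem}\label{lem:multi}
We have $|h[y]|\lesssim M(y)$ on $\R^l$. If $K$ is large enough, then $|h[y]|\asymp M(y)$ for all $K$-separated $y$.
\end{lem}
\begin{proof}
Order the entries so that $\rho_i=\br{y_i}$ is nonincreasing, and put
\[
M_j=\frac{\rho_j^{\sigma-l+j}}{\rho_1\cdots\rho_{j-1}},\qquad\text{so that}\qquad
\frac{M_{j+1}}{M_j}=\Big(\frac{\rho_{j+1}}{\rho_j}\Big)^{\sigma-l+j+1}\quad(1\le j<l).
\]
The last exponent increases with $j$ and is never zero. Let $j_*$ be the first $j$ for which it is positive, or $j_*=l$ if there is none. Then $M_{j_*}=\max_jM_j$. The exponents of $\rho_1,\dots,\rho_j$ in $M_{j_*}$ add up to $\phi(j)$ for every $j$, so $M=M_{j_*}$.

We prove $|h[y]|\lesssim\sum_jM_j$ by induction on $l$. If $|y_1-y_i|\le\rho_1/2$ for all $i$, the mean value formula gives $|h[y]|\lesssim M_1$. Otherwise apply \eqref{eq:rec} to a pair with $|y_1-y_i|>\rho_1/2$. Deleting an entry of $y$ multiplies the quantity $M_j$ of each remaining entry by at most $\rho_1$. This completes the induction.

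For the lower bound, group equal entries into blocks. The partial fraction formula writes $h[y]$ as a sum over blocks. A block with value $z$ and multiplicity $w$ contributes
\[
\frac1{(w-1)!}\,\partial_x^{w-1}\frac{h(x)}{\prod_{y_i\ne z}(x-y_i)}\Big|_{x=z}.
\]
Suppose that $j-1$ entries are larger in modulus than $z$, and $r$ entries are smaller. For $K$-separated $y$ the contribution equals
\[
\prod_{i<j}(-y_i)^{-1}\Big(\frac{\partial_x^{w-1}(x^{-r}h)(z)}{(w-1)!}+O\big(K^{-1}|z|^{\sigma-r-w+1}\big)\Big).
\]
By Lemma \ref{lem:one} its modulus is $\asymp M_j$, with constants independent of large $K$. The $M_j$ are constant on each block. Outside the block of $j_*$ they are at most $K^{-\epsilon}M_{j_*}$, for some $\epsilon>0$. So that block dominates the sum.
\end{proof}

\begin{lem}\label{lem:edge}
If $m+l=2$, then $|h[y]|\asymp M(y)$ whenever the entries of $y$ are eigenvalues of large modulus.
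\end{lem}
\begin{proof}
For $l=1$ this is Lemma \ref{lem:one}. For $l=2$ we have $h=g$ and $M\asymp(\rho_1^{q-1}+\rho_2^{q-1})/\rho_1$. If $y_1y_2<0$, then (A4) gives $|g(y_1)-g(y_2)|=|g(y_1)|+|g(y_2)|$, and the claim follows. If $y_1y_2>0$, then $|g[y_1,y_2]|$ is comparable to the average of $t^{q-2}$ over $[|y_2|,|y_1|]$. This is $\asymp M$ because $q\ne1$.
\end{proof}

\subsection{Signs}
\begin{lem}\label{lem:sign}
An admissible configuration is definite in each of the following cases.
\begin{enumerate}
\item The spectrum is bounded below.
\item We have $q<1$, and $g[a_c,\cdot]$ has opposite signs near $+\infty$ and $-\infty$ for every cell $c$ with a corner in $S$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:one}, $h^{(l-1)}$ has no large zeros. The mean value formula gives the first case.

In the second case $\sigma<0$, so all derivatives of $h$ tend to zero, and $xh^{(j+1)}$ and $h^{(j)}$ have opposite signs for large $|x|$. Put $W(y)=(-1)^{l-1}y_1\cdots y_l\,h[y]$. If the $y_i$ are large and have a common sign, then $W(y)$ has the sign of $xh(x)$, which is the same near $+\infty$ and $-\infty$. If $y_1y_2<0$, then \eqref{eq:rec} gives
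\[
W(y)=\frac{y_1W(y\setminus y_1)-y_2W(y\setminus y_2)}{y_1-y_2},
\]
which is a convex combination. By induction $W$ has constant sign when all $|y_i|$ are large. The factors $y_i$ cancel between the numerator and the denominator of $\A$.
\end{proof}

\section{Two-sided power counting}
\begin{thm}\label{thm:main}
Assume (A1)--(A4). For every graph $G$ and all external indices,
\[
\Abs_N(G)\asymp N^{\omega_*}(\log N)^{\kappa_*}.
\]
If the dominant configurations are definite and have the same sign, then also
\[
|\Ampl_N(G)|\asymp N^{\omega_*}(\log N)^{\kappa_*}.
\]
\end{thm}

\subsection{Bounds for one configuration}
\begin{prop}\label{prop:piece}
For each admissible $\cf$ there is $K_\cf$ such that, for each $K\ge K_\cf$,
\[
\sum_{k\in B(\cf,K)\cap[N]^\U}|\A(k)|\asymp N^{\omega_\cf}(\log N)^{\kappa_\cf}.
\]
\end{prop}
\begin{proof}
Cells without a corner in $S$ give nonzero constants. To any other cell $c$ we apply Section \ref{sec:est}, with $a=a_c$ and with $l$ the number of its corners in $S$. Write $\phi_c$ and $M_c$ for the resulting functions. Let $j_c(T)$ be the number of corners of $c$ in $T$. Since $\deg P_{a_c}<|a_c|$, the definitions give
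\[
\phi_c(j_c(T))=\tau_c(T)-j_c(T),\qquad\text{and}\qquad\sum_vj_v(T)=\sum_ej_e(T).
\]

Put $J=\lfloor\log_2N\rfloor$, $n_u=\lfloor\log_2k_u\rfloor$ and $T_i=\{u\in S:n_u\ge i\}$ for $1\le i\le J$. By (A1) and \eqref{eq:M}, $M_c\asymp\prod_i2^{\phi_c(j_c(T_i))/d}$. Lemmas \ref{lem:multi} and \ref{lem:edge} therefore yield
\begin{equation}\label{eq:term}
|\A(k)|\lesssim\prod_{i=1}^J2^{\omega_\cf(T_i)-|T_i|}
\end{equation}
on $B(\cf,K)$ for large $K$. The reverse inequality holds when the $n_u$ are large and sufficiently far apart. The dyadic box of all $k$ with given $(n_u)_{u\in S}$ has $\prod_i2^{|T_i|}$ elements.

\emph{Upper bound.} The sets $T_i$ lie in some maximal chain $\emptyset=S_0\subsetneq\dots\subsetneq S_r=S$. The box is determined by this chain and by the numbers $b_j=\#\{i:T_i=S_j\}$. For fixed $b\ge0$, summing geometric series gives
\begin{equation}\label{eq:chain}
\sum_{\substack{b_0+\dots+b_r=J\\ b_j\ge b}}2^{\sum_jb_j\omega_\cf(S_j)}\asymp 2^{J\max_j\omega_\cf(S_j)}J^{e-1},
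\end{equation}
where $e$ is the number of $j$ attaining the maximum. Take $b=0$ and sum over the finitely many chains.

\emph{Lower bound.} Choose a maximal chain containing $\kappa_\cf+1$ maximizers, and take $b$ large. The boxes with all $b_j\ge b$ are disjoint and lie in $B(\cf,K)\cap[N]^\U$. On them \eqref{eq:term} is two-sided, so \eqref{eq:chain} gives the claim.
\end{proof}

\subsection{Summing over configurations}
\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\cf$ is definite, enlarge $K_\cf$ so that $\A$ has constant sign on $B(\cf,K_\cf)$. If $\cf$ is not admissible, put $K_\cf=1$; then $\A$ vanishes on $B(\cf,1)$.

For $K'\geq K$, the set $B(\cf,K)$ is the disjoint union of $B(\cf,K')$ and finitely many sets $B(\cf',K')$ with fewer running faces. Start from $S=\U$ and $K=1$, and take $K'=\max(K,K_\cf)$ at each step. This partitions $\N_{\ge1}^\U$ into finitely many sets $B(\cf,K)$ with $K\ge K_\cf$. Proposition \ref{prop:piece} gives the upper bound for $\Abs_N(G)$. Applied to a dominant configuration, it also gives the lower bound.

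The nondominant sets of the partition contribute $o(\Abs_N(G))$. Under the sign hypothesis, all other terms have one sign. Hence $|\Ampl_N(G)|/\Abs_N(G)\to1$.
\end{proof}

\begin{cor}\label{cor:poly}
Let $f$ be a polynomial of degree $q$. For $T\subseteq\U$, let $V_T$ and $E_T$ be the sets of vertices and internal edges with a corner in $T$. Then
\[
\omega_*=\max_{T\subseteq\U}\Big(|T|+\frac1d\sum_{v\in V_T}(q-\deg v)-\frac{q-2}d\,|E_T|\Big),
\]
and $\kappa_*+1$ is the largest number of sets in a chain of maximizers. If $f(x)=x^q$ and the spectrum is positive, then $\Ampl_N(G)=\Abs_N(G)$.
\end{cor}
\begin{proof}
A cell with a corner in $T$ has $\tau_c(T)=q-m_c=q-\deg c+j_c(T)$, whatever the configuration. The terms $j_c(T)$ cancel, and $S=\U$ is admissible. For $f(x)=x^q$, all factors are positive by the mean value formula.
\end{proof}

\section{Power counting with singular eigenvalues}\label{sec:singular}
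From now on $p\ge0$. By (A2) there is at most one singular value $\lambda_0$ in the spectrum. The other eigenvalues are called \textbf{regular}.

Let $T,Z\subseteq\U$ be disjoint. A \emph{zero corner} is a corner in $Z$, or an external corner carrying $\lambda_0$. A cell has \emph{type} fi if all its corners are in $T$. It has \emph{type} 10 if it has exactly one zero corner and all its other corners are in $T$. Counting edges and vertices of each type, put
\[
\alpha=\Efi-\Vfi,\qquad\beta=E_{10}-V_{10},\qquad \hat\omega(T,Z)=|T|+\frac pd\alpha+\frac{p+1}d\beta.
\]
The exponents of \cite{HNR}, with corners counted with multiplicity, are
\[
\omega(G)=U+\frac pd\alpha\big|_{T=\U},\qquad\tilde\omega(G)=\max_{Z\subseteq\U}\hat\omega(\U\setminus Z,Z).
\]

Given $\cf$, let $Z$ be the set of faces to which $\gamma$ assigns $\lambda_0$. Cells of type fi have $\tau_c=-p$, and cells of type 10 have $\tau_c=-p-1$. If $|a|\geq2$, then $\deg P_a\ge1$ by (A2). Definition \ref{def:degree} therefore becomes
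\begin{equation}\label{eq:defect}
\omega_\cf(T)=\hat\omega(T,Z)-\frac1d\sum_v\big(|a_v|-1-\deg P_{a_v}\big).
\end{equation}
The sum runs over vertices with $|a_v|\ge3$ that have a corner in $T$ and none in $S\setminus T$. Each term is nonnegative, and vanishes exactly when $g[a_v]\ne0$.

\subsection{When the known exponents are attained}
\begin{lem}\label{lem:move}
The number $\alpha$ is nondecreasing in $T$. If $T\cup Z\ne\U$, then $\hat\omega(T,Z)<\tilde\omega(G)$.
\end{lem}
\begin{proof}
Add a face $u$ to $T$. Each new fi vertex has a corner in $u$, flanked by two half-edges of new fi edges. So $\alpha$ does not decrease.

Now let $u\notin T\cup Z$. It suffices to show that adding $u$ to $Z$ or to $T$ strictly increases $\hat\omega$. Add it to $Z$, and follow its boundary cycle. Each new 10 vertex is flanked on this cycle by two new 10 edges. So $\beta$ strictly increases, except in two cases. In both cases we add $u$ to $T$ instead, and show that $\beta$ does not decrease.

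In the first case the whole cycle consists of new 10 cells. Then no cell meeting $u$ had a zero corner, so adding $u$ to $T$ leaves $\beta$ unchanged.

In the second case no edge separates $u$ from a face in $T$. After adding $u$ to $T$, the nonzero corners of a new 10 vertex are consecutive, so they all lie in $u$. Its zero corner is thus flanked by two half-edges of new 10 edges. Hence $\beta$ does not decrease.
\end{proof}

\begin{cor}\label{cor:decay}
\begin{enumerate}
\item Suppose that no eigenvalue is singular. Then $|\Ampl_N(G)|\asymp N^{\omega(G)}$ if and only if $g[a_v]\ne0$ for every vertex whose list $a_v$ of external eigenvalues is nonempty. Otherwise $\Abs_N(G)=o(N^{\omega(G)})$.
\item Suppose that there is a singular eigenvalue. Then $\omega_*\le\tilde\omega(G)$. Equality holds if and only if some $Z$ attaining $\tilde\omega(G)$, with its faces labelled by $\lambda_0$ and with $S=\U\setminus Z$, has $g[a_v]\ne0$ whenever $|a_v|\ge3$. In that case $\kappa_*=0$.
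\end{enumerate}
\end{cor}
\begin{proof}
1. By \eqref{eq:defect} and Lemma \ref{lem:move}, $\omega_\cf(T)\le\omega(G)-|\U\setminus T|$. So $\omega_\cf(T)=\omega(G)$ exactly when $T=S=\U$ and the stated condition holds. Then this is the only dominant configuration, and $\kappa_*=0$. It is definite by (A4) and Lemma \ref{lem:sign}, since $g[a,x]\sim-g[a]/x$ whenever $g[a]\ne0$. Apply Theorem \ref{thm:main}.

2. By \eqref{eq:defect} and Lemma \ref{lem:move}, $\omega_\cf(T)\le\tilde\omega(G)$, and equality forces $T=S=\U\setminus Z$. The stated condition says that this configuration is admissible and that the sum in \eqref{eq:defect} vanishes.
\end{proof}

\begin{prop}\label{prop:sharp}
For all $p\geq0$, $d>0$ and $\Delta\ge3$, there are an even $f$ and a spectrum with a singular eigenvalue such that $|\Ampl_N(G)|\asymp N^{\tilde\omega(G)}$ for all graphs of valence at most $\Delta$ and all external indices.
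\end{prop}
\begin{proof}
Choose $g$ odd, with $g(x)=-x^{-p-1}$ for $x\ge2$, with $g(1)=0$, and with $g^{(j)}(1)>0$ for $1\le j\le\Delta$. Take $\lambda_1=1$ and $\lambda_k=Kk^{1/d}$ for $k\ge2$.

Let $a$ consist of $m\le\Delta$ copies of $1$. Then $g[a,\cdot]$ is negative near $+\infty$ and has negative order, and $g[a]>0$ if $m\ge2$. As in Lemma \ref{lem:sign}, for large $K$ the factor of a cell with $l$ regular corners is nonzero and has sign $(-1)^l$. Each unbroken face has an even total number of vertex and edge corners. So all terms $\A(k)$ have the same sign, and Corollary \ref{cor:decay}(2) and Theorem \ref{thm:main} apply.
\end{proof}

\begin{ex}\label{ex:cancel}
Let $f(x)=(1+x^2)^{-p/2}$ with $p>0$. Take the spectrum $0,\pm Kk^{1/d}$ for large $K$, ordered by modulus. The one-loop graph with one external edge and external eigenvalue $0$ has terms $g[0,0,\lambda]/g[0,\lambda]$. These are odd in $\lambda$ and have modulus $\asymp|\lambda|^{p+1}$ for $\lambda\neq0$. So $\Ampl_N(G)=0$ for every odd $N$, while $\Abs_N(G)\asymp N^{1+(p+1)/d}$. After replacing each $\lambda_k$ by $|\lambda_k|$, the amplitude has the full order. Thus no formula that ignores the signs of the eigenvalues can be two-sided for all signed amplitudes.
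\end{ex}

\subsection{Graphs of maximal order}
The first conjecture in \cite[Remark 38]{HNR} says that a graph maximizing $\tilde\omega$, for given $n$ and $L$, also maximizes $\omega$.

\begin{thm}\label{thm:max}
Suppose that there is a singular eigenvalue. Consider connected graphs with $n\ge1$ external edges and $L\ge2$ loops.
\begin{enumerate}
\item If all external eigenvalues are regular, then
\[
\max_G\omega_*=\max_G\tilde\omega=\max\Big\{L+\frac pd(L-1),\ \ L-1+\frac{p+1}d(2L-3)\Big\},
\]
and every graph attaining this value also maximizes $\omega$.
\item If all external eigenvalues are singular, then
\[
\max_G\omega_*=\max_G\tilde\omega=L+\frac{p+1}d(2L-2+n).
\]
If $p>0$, no graph attaining this value maximizes $\omega$.
\end{enumerate}
\end{thm}
Thus, for regular external eigenvalues, singular modes raise the maximal order exactly when $d<p(L-2)+2L-3$. At $L=4$ they give $3+5(p+1)/d$. This exceeds the order $3+3(p+1)/d$ of the example in \cite[Remarks 37 and 38]{HNR}.

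\begin{proof}
Let $T=\U\setminus Z$. Give a half-edge weight $1$ if its edge has type fi, weight $\frac12$ if it has type 10, and weight $0$ otherwise. Let $w(v)$ be the total weight at $v$, reduced by $2$ if $v$ has type fi and by $1$ if it has type 10. Then
\begin{equation}\label{eq:w}
2\alpha+\beta=\sum_vw(v),\qquad w(v)\le\deg v-2.
\end{equation}
Indeed, $w(v)=\deg v-2$ if at most one corner of $v$ lies outside $T$. In general the total weight at $v$ is at most the number of its corners in $T$. Also $3\Vfi\le2\Efi$, so $\alpha\ge0$, with equality only if $\Efi=0$.

1. The \emph{core} of $G$ is obtained by deleting the external edges, repeatedly deleting univalent vertices, and suppressing bivalent ones. We remember which faces are broken, and call their corners external. The core has the same cells of type fi and 10 as $G$, and on it $\sum_v(\deg v-2)=2L-2$. So \eqref{eq:w} gives $2\alpha+\beta\le2L-2$. At a vertex with two external corners, at least three half-edges have weight zero.

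For $Z=\emptyset$ we get $\alpha\le L-1$, with equality exactly when no vertex of the core has two external corners. Hence $\omega(G)\le L+\frac pd(L-1)$.

For $Z\ne\emptyset$ we have $|T|\le L-1$. If $\alpha\ge1$, then $\alpha+\beta\le2L-3$, so $p\alpha+(p+1)\beta<(p+1)(2L-3)$. If $\alpha=0$, all weights are at most $\frac12$. The deficit $\deg v-2-w(v)$ is then at least $(\deg v-2)/2$ at a vertex with an external corner, and at least $(\deg v-1)/2$ at a vertex with two. So the integer $\beta$ is at most $2L-3$. This proves the upper bound.

Suppose that $Z\neq\emptyset$ attains $L-1+\frac{p+1}d(2L-3)$. Then $U=L$, $\alpha=0$, and the total deficit is $1$. A vertex with two external corners would be trivalent, and no other vertex could have an external corner. Its three half-edges would all border a broken face, so they would be paired among themselves, which is impossible. Hence there is no such vertex, and $\omega(G)=L+\frac pd(L-1)$.

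It remains to attain both values. Take one vertex with two nested planar loops, and call the innermost face $z$. On the inner loop place $L-2$ four-valent vertices, each carrying a loop that points into $z$. Attach the external edges to the outer loop at trivalent vertices, from outside. This graph has $U=L$. The choice $Z=\emptyset$ gives $\alpha=L-1$. The choice $Z=\{z\}$ gives $\alpha=0$, $E_{10}=2L-3$ and $V_{10}=0$. In both cases $|a_v|\le2$ at every vertex. So both configurations are admissible, and the sum in \eqref{eq:defect} is empty.

2. On $G$ itself, \eqref{eq:w} gives $2\alpha+\beta\le2L-2+n$. With $|T|\le L$ this proves the upper bound. Equality forces $T=\U$, $U=L$ and $\alpha=0$, so that $\omega(G)=L$. For $p>0$ this is less than $L+\frac pd(L-1)$.

To attain the bound, take a circle with $n$ trivalent vertices carrying the external edges and $L-1$ four-valent vertices carrying loops, all pointing outward. It has $U=L$, $E_{10}=2L-2+n$, $V_{10}=0$, and $|a_v|=2$ at every vertex.
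\end{proof}

The second conjecture in \cite[Remark 38]{HNR} says that the quantum Ward identity of \cite{NS} holds on the graphs of maximal order. Fix $L\ge2$. Let $\Gamma_n(x_1,\dots,x_n)$ be the sum of $(-1)^V\Ampl_N(G)$ over the one-particle irreducible graphs that maximize $\omega$, or over those that maximize $\tilde\omega$. The external edges are numbered in cyclic order along the unique broken face, and the regular eigenvalues $x_j$ lie between them.

\begin{cor}\label{cor:ward}
For both classes of graphs and all regular eigenvalues $x,x',x_2,\dots,x_n$,
\[
\Gamma_n(x,x_2,\dots,x_n)-\Gamma_n(x',x_2,\dots,x_n)=(x-x')\,\Gamma_{n+1}(x,x',x_2,\dots,x_n).
\]
\end{cor}
\begin{proof}
The exponents depend only on the core, and by Theorem \ref{thm:max} and its proof their maxima do not depend on $n$. So both classes are closed under inserting and removing an external edge on the broken face. The one-loop argument of \cite{NS} then applies, as follows.

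Replace $x$ by $x'$ one corner at a time along the relevant boundary segment. At a vertex, \eqref{eq:rec} produces $x-x'$ times the vertex with a new external edge in that corner. At an edge,
\[
\frac1{g[x,y]}-\frac1{g[x',y]}=-(x-x')\frac{g[x,x',y]}{g[x,y]\,g[x',y]},
\]
which inserts a trivalent vertex with its sign. Each graph in $\Gamma_{n+1}$ arises exactly once, as one sees by removing the new external edge.
\end{proof}

\section{Power counting for correlation functions}
Let $C_N$ be the coefficient of $\hbar^{L+n-1}$ in the connected correlation function of $X_{i_1j_1},\dots,X_{i_nj_n}$ for the weight \eqref{eq:weight}, where $n\geq1$. It is the sum of $(-1)^V\Ampl_N(G)$, multiplied by the external propagators, over all connected $L$-loop graphs compatible with these indices.

\begin{thm}\label{thm:corr}
Let $p\ge0$, $L\ge2$ and $\mu=p(L-1)-1$. For all external indices,
\[
|C_N|\lesssim\sum_{k=1}^Nk^{L-1+\mu/d}.
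\]
In particular $C_N=O(N^{L+\mu/d})$ if $L+\mu/d>0$. If moreover $p>0$ and $L/(p+1)\notin\{1,\dots,L-2\}$, then there are an even $f$ and a spectrum whose one-point function is not $o(N^{L+\mu/d})$.
\end{thm}
The restriction $L\ge2$ is necessary: up to a constant, the graph of Example \ref{ex:cancel} is the whole one-loop one-point function.

\subsection{Reduction to eigenvalues}
Let $A$ be a finite set of indices, and let $g$ be holomorphic near points $z_k$, $k\in A$, with $g[z_j,z_k]\ne0$. Let $F_A(z)$ be the sum of the connected $L$-loop vacuum graphs with face indices in $A$ and eigenvalues $z_k$, including signs and symmetry factors.

\begin{lem}\label{lem:hciz}
If the $z_k$ are distinct, then $F_A(z)$ is the coefficient of $\hbar^{L-1}$ in
\begin{equation}\label{eq:scalar}
\log\Big\langle\prod_{j<k}\Big(1+\frac{\xi_j-\xi_k}{z_j-z_k}\Big)\exp\Big(-\frac1\hbar\sum_k\sum_{r\ge3}\frac{g^{(r-1)}(z_k)}{r!}\xi_k^r\Big)\Big\rangle,
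\end{equation}
where the $\xi_k$ are independent formal Gaussian variables of variance $\hbar/g'(z_k)$.
\end{lem}
\begin{proof}
Both sides are rational functions of the $z_k$ and of finitely many derivatives of $g$ at these points. It thus suffices to treat real $z_k$ and polynomials $f$ with $f''>0$, because these realize an open set of such data. Let $Y=\diag(y_k)$ with $y_k=g(z_k)$, and let $\Delta$ be the Vandermonde determinant. The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} gives
\[
\int_{H=H^*} e^{-\Tr(f(H)-YH)/\hbar}\,dH=\frac{c}{\Delta(y)}\int_{\R^A}\Delta(x)\prod_ke^{-(f(x_k)-y_kx_k)/\hbar}\,dx,
\]
where $c$ depends only on $\hbar$ and $|A|$. Apply Laplace's method at the unique nondegenerate minima $H=\diag(z)$ and $x=z$. Divide each side by its leading term and take logarithms.
\end{proof}

Let $I$ be the set of external indices. For $R\subseteq[N]\setminus I$, let $C_R$ collect the terms of $C_N$ whose set of face indices outside $I$ is exactly $R$. Then $C_N=\sum_{|R|\le L}C_R$, because $U\le L$.

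Suppose for the moment that $g$ is holomorphic near the eigenvalues concerned. Add a source $\hbar^{-1}\Tr JX$ supported on $I\times I$. A connected $L$-loop graph with sources is a vacuum graph with trees attached. Summing the trees shifts $D$ to the nearby solution $H$ of $g(H)=g(D)+J$. The sum of the vacuum graphs in the background $H$ is invariant under conjugation, so it depends only on the eigenvalues $z_k(J)$ of $H$. Inclusion--exclusion now gives
\begin{equation}\label{eq:CR}
C_R=\partial_{J_{j_1i_1}}\cdots\partial_{J_{j_ni_n}}\Phi_R(z(J))\big|_{J=0},\qquad \Phi_R=\sum_{R'\subseteq R}(-1)^{|R\setminus R'|}F_{I\cup R'}.
\end{equation}
Here $z_k(J)=\lambda_k$ for $k\notin I$.

\subsection{Upper bound}
Put $\rho_k=\br{\lambda_k}$ and $\Lambda=\max_{k\in R}\rho_k$, with $\Lambda=1$ if $R$ is empty. There are $O(k^{L-1})$ sets $R$ with $|R|\le L$ and largest element $k$. So the upper bound in Theorem \ref{thm:corr} follows from the next lemma.

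\begin{lem}\label{lem:CR}
We have $|C_R|\lesssim\Lambda^\mu$, uniformly in $R$.
\end{lem}
\begin{proof}
\emph{Step 1: reduction to holomorphic $g$.} There are at most $m=|I|+L$ points $\lambda_k$ with $k\in I\cup R$. Measure their distances in the coordinate $\operatorname{arsinh}x$, and fix a small $\delta_0>0$. For some $\delta=100^{-j}\delta_0$ with $0\le j\le m^2$, no distance lies in $(\delta,100\delta]$. The points then fall into clusters of diameter at most $\delta$. For small $\delta_0$, the cluster of an external eigenvalue contains no other value.

Choose a point $c$ in each cluster, and take the complex disc with centre $c$ and radius $10\delta\br c$. The cluster lies within $2\delta\br c$ of $c$. Two such discs have distance $\gtrsim\max(\br c,\br{c'})$.

On each disc, replace $g$ by its Hermite interpolant at the points of the cluster, each taken with multiplicity $2L+n$. All valences are at most $2L+n$, so $C_R$ is unchanged. By (A2) and (A3), $|g'(c)|\asymp\br c^{-p-2}$. Newton's interpolation formula shows that the new function satisfies
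\[
|g^{(j)}(z)|\lesssim\br c^{-p-1-j},\qquad g'(z)=g'(c)(1+O(\delta_0))
\]
on the disc. In particular $g[z,z']\ne0$ when $z$ and $z'$ lie in the same disc.

\emph{Step 2: cancellation of poles.} Let each $z_k$ range over the disc of its cluster. By the ribbon graph expansion, $\Phi_R$ is holomorphic except where $g(z_j)=g(z_k)$ for $j,k$ in different clusters. By Lemma \ref{lem:hciz}, it is holomorphic except where $z_j=z_k$ for $j,k$ in the same cluster. These two sets meet in codimension at least two. So $\Phi_R$ extends holomorphically to the whole polydisc.

\emph{Step 3: the bound $|\partial_{z_i}\Phi_R|\lesssim\Lambda^\mu$ for $i\in I$.} Restrict $z_k$ to $|z_k-c|\le r_k\delta\br c$, where the numbers $r_k\in[5,6]$ differ pairwise by at least $1/m$. By the maximum principle we may assume equality for all $k$. Then $|z_j-z_k|\asymp\max(\rho_j,\rho_k)$ for $j\ne k$.

Write the product in \eqref{eq:scalar} as an exponential, and expand in connected scalar Feynman graphs. These have propagators $\hbar/g'(z_k)$, one-index vertices $-\hbar^{-1}g^{(r-1)}(z_k)\xi_k^r/r!$, and \emph{links}. A link is a constant multiple of $\xi_j^a\xi_k^b/(z_j-z_k)^{a+b}$ with $a+b\ge1$. The function $\Phi_R$ is the sum of the boundedly many terms of order $\hbar^{L-1}$ that involve every index of $R$.

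Call $k$ \emph{active} in a term if it carries a propagator. Let $e_k$ be its number of propagators minus its number of one-index vertices. Then $e_k\ge1$ for active $k$, $e_k=0$ otherwise, and $\sum_ke_k=L-1$. By Step 1 the term is bounded by a constant times
\begin{equation}\label{eq:links}
\prod_k\rho_k^{pe_k}\prod_{\text{links}}\frac{\rho_j^a\rho_k^b}{\max(\rho_j,\rho_k)^{a+b}}.
\end{equation}
The first product is $\lesssim\Lambda^{p(L-1)}$. The factor of a link is at most $1$, and at most $\rho_j/\rho_k$ if $a\ge1$.

Differentiation in $z_i$ produces terms bounded by \eqref{eq:links} times $1/\rho_{j_0}$, for some active index $j_0$. If $i$ is active, take $j_0=i$, since $\rho_i\asymp1$. Otherwise $z_i$ occurs only in links to active indices, and $j_0$ is the other index of the differentiated link.

This suffices if $R=\emptyset$. Otherwise choose $k_*\in R$ with $\rho_{k_*}=\Lambda$. By connectedness there is a path of distinct links through indices $j_0,j_1,\dots,j_s=k_*$, in which the link from $j_t$ to $j_{t+1}$ contains a positive power of $\xi_{j_t}$. Together with the derivative, it gives the factor
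\[
\frac1{\rho_{j_0}}\prod_{t<s}\frac{\rho_{j_t}}{\rho_{j_{t+1}}}=\frac1\Lambda .
\]
This proves the bound.

\emph{Step 4: conclusion.} For complex $J$ in a small ball independent of $R$, the point $z(J)$ stays in the polydisc of Step 3. The function $\Phi_R$ is symmetric in those variables $z_i$, $i\in I$, that share a cluster. Hence $J\mapsto\Phi_R(z(J))$ is holomorphic on this ball. By Step 3 it differs from its value at $J=0$ by $O(\Lambda^\mu)$. Cauchy's estimate and \eqref{eq:CR} finish the proof.
\end{proof}

\subsection{Lower bound}
We prove the last assertion of Theorem \ref{thm:corr}. Let $g$ be odd with $g(x)=-x^{-p-1}$ for $x\ge\frac12$. For large $K$, let the spectrum consist of the values $K^j$, $j\ge0$, with multiplicities $m_j=\lceil K^{jd}\rceil$, in increasing order. Put $N_j=m_0+\dots+m_j$. For the one-point function of $X_{11}$ we have $C_R=g'(1)^{-1}\partial_{z_1}\Phi_R$. The constants in the proof of Lemma \ref{lem:CR} are independent of $K$.

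Let $k_*=N_{j-1}+1$, and consider a set $R$ with $|R|=L$ and largest element $k_*$. By Step 3, the terms with an active index other than $k_*$ contribute $O(K^{-p}\Lambda^\mu)$. The maximum principle applies to their sum, because the remaining terms are holomorphic on the polydisc.

In a remaining term that depends on $z_1$, the $L$ indices of $R':=(R\setminus\{k_*\})\cup\{1\}$ are inactive, and each occurs in a link. A scalar graph with $\ell$ loops and $r$ links has order $\hbar^{\ell+r-1}$. So these terms are trees with exactly one link for each index in $R'$. Their sum is the coefficient of $\prod_{k\in R'}t_k$ in the critical value, near $x=z_{k_*}$, of
\[
-f(x)+g(z_{k_*})x+\sum_{k\in R'}t_k\log\frac{x-z_k}{z_{k_*}-z_k}.
\]
Its $z_1$-derivative is homogeneous of degree $\mu$, and analytic in the ratios $z_k/z_{k_*}$ near zero. It therefore equals $\lambda_{k_*}^\mu(c_L+O(K^{-1}))$, where $c_L$ is its value at $z_{k_*}=1$ and $z_k=0$ for $k\in R'$.

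Extracting the coefficient of $t_1$ and differentiating in $z_1$ gives $1-1/x$. Here $x$ solves $1-x^{-p-1}=t/x$, with $t=\sum_{k\neq1}t_k$. Thus $c_L=-(L-1)!\,[t^{L-1}]\,x^{-1}$. Put $\nu=1/(p+1)$ and $v=1-x^{-p-1}$. Then $x^{-1}=(1-v)^\nu$ and $v=t(1-v)^\nu$, so Lagrange inversion gives
\[
c_L=(-1)^L\,\nu\prod_{i=1}^{L-2}(L\nu-i)\ne0 .
\]

Fix $K$ so large that $c_L$ dominates both error terms. The sets $R$ with $|R|<L$ contribute at lower order, by Lemma \ref{lem:CR}. Summing over all $R$ with largest element $k_*$, we obtain, as $j\to\infty$,
\[
|C_{N_{j-1}+1}-C_{N_{j-1}}|\asymp N_j^{L-1+\mu/d}.
\]
For integers $0\le s\le m_j$, the quantity $Q(s)=C_{N_{j-1}+s}$ is a polynomial in $s$ of degree at most $L$, because the added eigenvalues are all equal. Lagrange interpolation at $L+1$ almost equally spaced integers gives $|Q(1)-Q(0)|\lesssim m_j^{-1}\max_s|Q(s)|$. Since $m_j\asymp N_j\asymp N_{j-1}$, some $N\in[N_{j-1},N_j]$ satisfies $|C_N|\gtrsim N^{L+\mu/d}$. This completes the proof of Theorem \ref{thm:corr}.\qed

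\end{document}
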